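# Nested potentials for metastable states in spherical spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study a chain of replicas of a spherical spin glass. Each replica is equilibrated at its own temperature, at prescribed overlaps with the previous ones, which are kept frozen. For two replicas the free energy cost of the constraint is the Franz–Parisi potential. We prove that for any number of replicas, any temperatures and any pattern of replica symmetry breaking, the potential is self-averaging and is given by closed saddle point equations. We identify the solution to be taken. The potential is continuously differentiable in the overlaps of the last replica, and every replica has the order parameter of the free model in an effective field. As an application we derive the equations of Boltzmann pseudo-dynamics for any finite number of steps.

## 1 Introduction

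The free energy needed to hold a glass near one of its equilibrium configurations carries information on its metastable states. Franz and Parisi [1] computed this potential for spherical models, with a replica symmetric ansatz and a reference configuration above the static transition. They proposed two extensions: to add a third replica, constrained to the first two, and to treat models with continuous replica symmetry breaking (RSB).

Both the ansatz and the construction have since been extended with the replica method. One-step RSB was included in [2], and the potential of three replicas was computed in [3]. Chains of arbitrary length were suggested in [4] and studied in [5] under the name of Boltzmann pseudo-dynamics. That work assumes replica symmetry and constraints that do no work, and finds that long chains reproduce the equations of slow glassy dynamics.

The rigorous results known to us concern two replicas. Above the static transition the reference can be planted, as in [6]. Below it, Dembo and Subag [7] describe the disorder seen from a Gibbs sample for generic mixtures with strictly finite RSB. They deduce a variational formula for the potential, written out for a one-step reference. They point out that its optimizer might be discontinuous in the overlap.

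In this paper we solve the problem for a chain of any length, with finite or continuous RSB at every link and no genericity assumption. We show that the replica equations are exact, and that the solution to be taken is unique and continuous. In particular the discontinuity mentioned in [7] does not occur.

Several tools come from earlier work. The construction of a state one layer at a time is due to Subag [8] and to Huang and Sellke [9]. Conditioning on a sequence of critical points is the idea of [7]. The log-concavity of the disorder given a sampled configuration has been used for Ising spins, for instance in [10]. What makes the iteration possible here is an identity passed from each link to the next, which also reveals a convexity hidden in the variational problem.

Section 2 collects the static properties of the model. Section 3 defines the potentials and states the main result. Section 4 analyses the saddle point equations, and section 5 proves that they give the potential. Section 6 treats pseudo-dynamics, and section 7 concludes.

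## 2 The Model

Configurations are unit vectors $\sigma\in\mathbb R^N$, with overlap $\sigma\cdot\sigma'$. The Hamiltonian is the centred Gaussian polynomial with

$$\mathbb E\,H(\sigma)H(\sigma')=Nf(\sigma\cdot\sigma').\tag{1}$$

Here $f$ is any polynomial of degree at least three with nonnegative coefficients and $f(0)=f'(0)=0$. We use the weight $e^{\beta H}$, and call $N^{-1}\log Z$ the free energy.

The Hamiltonian is linear in a standard Gaussian vector $J$ of couplings. We call an observable *Lipschitz* if it is Lipschitz for the norm $\sup_{|\sigma|\le1}|H(\sigma)|/N$. If its constant for this norm is one, its constant in $J$ is at most $\sqrt{f(1)/N}$. We use the standard fact that $|\nabla H|\le KN$ on the unit ball with probability tending to one. The letter $K$ denotes constants that may change.

### 2.1 Statics

Let $y$ be the distribution function of a probability measure $\mu$ with compact support $S\subset[0,1)$. Put

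$$r=\min S,\quad q_*=\max S,\quad \chi(t)=\int_t^1y,\quad Y=\chi(0),\quad \tau(t)=\beta\chi(t),$$

$$\mathcal P(y)=\frac12\int_0^1\Big[\beta^2yf'+\frac1\chi-\frac1{1-t}\Big]dt .\tag{2}$$

In an external field of squared strength $h\ge0$, the free energy converges to $\min_y[\mathcal P(y)+hY/2]$ [11, 12, 13]. We write $F(\beta)$ for its value at $h=0$. The minimizer is unique. By [12, Prop. 2.1] it is characterized by the condition that every point of $S$ maximizes

$$\varphi(t)=\int_0^tg,\qquad g(t)=\beta^2f'(t)+h-\int_0^t\chi^{-2}.\tag{3}$$

Consequently

$$g(q)=0,\qquad \tau(q)^2f''(q)\le1\qquad(q\in S).\tag{4}$$

The set $S$ is a finite union of points and intervals [14]. On the intervals $\tau^2f''=1$.

### 2.2 Bands

For $0\le a<1$ and $D\le f'(a)$, consider the model with covariance function $f(a+t)-f(a)-Dt$ on a sphere of squared radius $1-a$. Rescaling the formula above, its free energy plus $\frac12\log(1-a)$ converges to

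$$G(a,D)=\min_{y:\ r\ge a}\Big[\mathcal P(y)-\frac a{2Y}-\frac{\beta^2YD}2\Big].\tag{5}$$

Put $h=a/Y^2-\beta^2D$. The optimality condition for (5) is that the points of $S$ maximize $\varphi$ on $[a,1)$. It implies $g(r)=0$ and $g'(r)\le0$; when $r=a$ this uses $g(a)=\beta^2(f'(a)-D)\ge0$. Since $g$ is convex on $[0,r]$, it is nonnegative there. Thus $h=g(0)\ge0$ and the maximum is global. We conclude:

$(*)$ *$y$ is the minimizer in (5) if and only if $r\ge a$, $h\ge0$, and $y$ minimizes $\mathcal P+hY/2$ with $h$ held fixed.*

The equation $g(r)=0$ reads

$$r-a=\beta^2Y^2\,(f'(r)-D).\tag{6}$$

From $g(q_*)=0$ and $\chi\le1-t$ we get $(1-q_*)^{-1}\le(1-a)^{-1}+\beta^2(f'(1)-D)$. By compactness and uniqueness, the minimizer is therefore continuous in $(\beta,a,D)$. If $D<f'(a)$ then $r>a$, so the constraint is inactive and

$$\partial_aG=-1/(2Y),\qquad \partial_DG=-\beta^2Y/2 .$$

### 2.3 Steps

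Take the minimizer of (5) and a partition $a=q_0<q_1<\dots<q_{k+1}=1$. We require that $q_1,\dots,q_k\in S$, and that the partition contain the endpoints of all components of $S$. In particular $q_k=q_*$. Each step is either a *gap*, with no point of $S$ inside, or lies in $S$. We call the latter steps *short*, and take their lengths at most $\delta$.

For a step $[q_-,q_+]$ of length $\Delta$, define

$$\tau_\pm=\tau(q_\pm),\qquad m=\frac{\tau_--\tau_+}\Delta,\qquad \zeta(t)=f(q_-+t)-f(q_-)-wt .$$

Here $w=D$ for the first step and $w=f'(q_-)$ for the others. Symbols $\zeta,\zeta',\zeta''$ without argument are evaluated at $\Delta$.

On every step but the last, (4) gives $\zeta'=\int_{q_-}^{q_+}\tau^{-2}$. In a gap $\tau$ is affine, and $\varphi(q_-)=\varphi(q_+)$ if $m>0$. Hence, for every gap but the last,

$$\zeta'=\frac\Delta{\tau_-\tau_+},\qquad m^2\zeta=\log\frac{\tau_-}{\tau_+}-1+\frac{\tau_+}{\tau_-},\qquad m\zeta+\tau_+\zeta'=\mathcal E:=\int_{q_-}^{q_+}\frac{dt}\tau .\tag{7}$$

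The limiting maximum energy of the model $\zeta$ at squared radius $\Delta$ is at least $\mathcal E$. Indeed, by [15] it is the infimum of

$$\tfrac12\Big[\zeta'(0)\gamma(0)+\int_0^\Delta(\zeta''\gamma+1/\gamma)\Big]$$

over positive, concave, nonincreasing $\gamma$. Use $1/\gamma\ge2/\tau-\gamma/\tau^2$ and integrate by parts. This gives the lower bound $\mathcal E+(2\beta^2)^{-1}\int g(q_-+t)(-\gamma'(t))\,dt$. The last integral is nonnegative, because $-\gamma'$ is nonnegative and nondecreasing and $\varphi\le\varphi(q_+)$.

For the last step write $\zeta_*=\zeta(1-q_*)$. Since $\varphi\le\varphi(q_*)$, this step is replica symmetric, and its free energy equals the annealed value $\beta^2\zeta_*/2$. Finally, substitute $\beta^2(f'-D)=g+\int_a^t\chi^{-2}$ in (5) and use $\int_a^{q_*}yg=0$. The result is

$$G(a,D)=\int_a^{q_*}\frac{dt}\chi+\frac12\log(1-q_*)+\frac{\beta^2\zeta_*}2 .\tag{8}$$

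## 3 The Method

Fix inverse temperatures $\beta_1,\dots,\beta_n>0$ and a positive definite matrix $C$ with unit diagonal. We draw $s^1,\dots,s^n$ in succession. The replica $s^j$ has weight $e^{\beta_jH}$ with respect to the uniform probability $\omega_j$ on

$$\{\sigma:\ \sigma\cdot s^i=C_{ij}\text{ for }i<j\}.$$

All points of this set have the same projection on the span of the earlier replicas. Let $\bar c_j$ be its length, and put

$$\Phi_{j,N}=\frac1N\log Z_j+\frac12\log(1-\bar c_j^2),\qquad Z_j=\int e^{\beta_jH}d\omega_j .\tag{9}$$

The second term is the entropy of the constraint. The $j$-th potential is $V_{j,N}=[F(\beta_j)-\Phi_{j,N}]/\beta_j$. For $j=2$ it is the potential of [1], and for $j=3$ that of [3].

We encode the order parameters as vectors in Hilbert spaces $E_0=\{0\}\subset E_1\subset\cdots$. To replica $i$ we attach a vector $u_i\in E_{i-1}$ and a distribution function $y_i$ with $r_i\ge a_i:=|u_i|^2$. For $t\in S_i\cup\{1\}$ define

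$$z_i(t)=u_i+\mathbf 1_{[a_i,t]}\ \in E_{i-1}\oplus L^2[a_i,1].\tag{10}$$

The space $E_i$ is the closed span of $E_{i-1}$ and these vectors. The unit vector $e_i=z_i(1)$ represents $s^i$, and $z_i(t)$ represents its ancestor at overlap $t$. For an index $\alpha=(i,t)$ write $z_\alpha=z_i(t)$ and $\tau_\alpha=\beta_i\chi_i(t)$. Sums over replicas become integrals against

$$\nu=\sum_i\beta_i\,(\delta_{(i,1)}-\mu_i).$$

Suppose the first $j-1$ replicas have been treated, so that $i$ runs over $1,\dots,j-1$. Write $\beta=\beta_j$ and $c_i=C_{ij}$. The unknowns are $u\in E_{j-1}$, a distribution function $y$, and multipliers $\lambda_i$. With $p_\alpha=\langle u,z_\alpha\rangle$ and $\kappa=\beta Y$, the equations are

$$\langle u,e_i\rangle=c_i,\qquad |u|^2\le r,\tag{11a}$$

$$p_\alpha-\kappa\tau_\alpha f'(p_\alpha)=\Big\langle z_\alpha,\ \kappa\!\int f'(p)\,z\,d\nu+\sum_i\lambda_ie_i\Big\rangle\quad\text{for all }\alpha,\tag{11b}$$

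$$y\text{ minimizes }\mathcal P+\frac{hY}2\text{ at }h=\frac A{Y^2},\qquad A:=\kappa\!\int pf'(p)\,d\nu+\sum_i\lambda_ic_i\ \ge0 .\tag{11c}$$

For $j=1$ they say that $u=0$ and that $y$ is the equilibrium order parameter.

**Theorem 1.** *The following holds for every $j$.*

*(i) The system (11) has a solution, and among its solutions there is exactly one with the largest $r$. We call it physical, and use it to define $(u_j,y_j)$.*

*(ii) Evaluate on the physical solution*

$$\Phi_j=\mathcal P(y)-\frac A{2Y}+\beta\int f(p)\,d\nu .\tag{12}$$

*For each $\varepsilon>0$ and large $N$, the joint probability over disorder and replicas that $|\Phi_{j,N}-\Phi_j|>\varepsilon$ is at most $2\exp[-N\varepsilon^2/(8\beta^2f(1))]$. Moreover $H(s^j)/N$ converges in probability to $\int f(p)\,d\nu+\beta\int_0^1yf'$.*

*(iii) The physical $p_\alpha$, $y$ and $\lambda_i$ are continuous in $(\beta,c)$. The function $\Phi_j$ is continuously differentiable in $c$, with $\partial\Phi_j/\partial c_i=-\lambda_i/Y$.*

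For two replicas at overlap $\tilde p=p(1)$, equation (11b) is

$$p(t)-\kappa\beta_1\chi_1(t)f'(p(t))=\lambda t+\kappa\beta_1\Big[tf'(\tilde p)-\int\min(t,t')f'(p(t'))\,d\mu_1(t')\Big].\tag{13}$$

It covers references with continuous RSB. Above the static transition $\mu_1=\delta_0$ and $A=\tilde p^2$. If in addition $\mu=\delta_r$, then (12) reduces to the replica symmetric expression of [1].

By (11c), the whole past of the chain acts on $y$ through the single number $h$. This was noticed for three replicas, within the one-step ansatz, in [3]. If $(f'')^{-1/2}$ has positive second derivative, as in the pure models, a minimizer in a field has at most two atoms [14]. In that class one step of RSB is therefore exact at every link.

## 4 The saddle point

We prove Theorem 1 by induction on $j$. This section identifies the physical solution as the maximizer of a function $\Psi$.

### 4.1 A mean and a covariance

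We define a function $M_i$ and a positive semidefinite kernel $D_i$ on $E_i$, such that $f'(\langle v,\tilde v\rangle)-D_i(v,\tilde v)$ is also positive semidefinite. Start from $M_0=D_0=0$. Functions on a subspace are always extended by orthogonal projection.

We shall see below that $y_i$ is the minimizer in (5) for $a=a_i$ and $D=D_{i-1}(u_i,u_i)$, so section 2.3 applies to it. For $v\in E_i$ put

$$p(t)=\langle v,z_i(t)\rangle,\quad w(t)=f'(p(t)),\qquad p(a_i)=\langle v,u_i\rangle,\quad w(a_i)=D_{i-1}(u_i,v).$$

If $a_i\in S_i$ the two definitions of $w(a_i)$ agree. Indeed (6) then gives $D_{i-1}(u_i,u_i)=f'(a_i)$, and the Cauchy–Schwarz inequality applies to $f'-D_{i-1}$.

Denote by $[X]$ the increment of $X$ over a step. Define $M_i$ and $D_i$ as the limits for $\delta\to0$ of

$$\begin{aligned}
&M_{i-1}(v)+\sum_{\text{steps}}\Big\{m\big([f(p)]-w(q_-)[p]\big)+\frac{\tau_+[w][p]}\Delta\Big\},\\
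&D_{i-1}(v,\tilde v)+\sum_{\text{steps but the last}}\frac{[w][\tilde w]}{\zeta'} .
\end{aligned}\tag{14}$$

The gaps do not depend on $\delta$. The intervals of $S_i$ contribute $\int\tau w'p'$ and $\int\tau^2w'\tilde w'$ in the limit. Thus $M_i$ and $D_i$ are continuous polynomials.

Since $\int p'^2\le|v|^2$, we have $|[p]|\le\sqrt\delta$ on short steps when $|v|\le1$. It follows that (14) is within $K\sqrt\delta$ of its limit, uniformly over vectors in the unit ball whose $L^2[a_i,1]$ component is constant on each step. This remains true if the terms containing $m$ are omitted on short steps.

Each term added to $D$ in (14) is the one produced by conditioning a Gaussian field of covariance $f'-D$ to vanish at $z_i(q_+)$. So positivity is preserved.

**Lemma 1.** *There is a continuous polynomial map $\theta:E_i\to E_i$ with $\langle\theta(v),z_\alpha\rangle=\tau_\alpha f'(p_\alpha)$, where $p_\alpha=\langle v,z_\alpha\rangle$. It satisfies*

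$$M_i(v)=\langle v,\theta(v)\rangle+\int f(p)\,d\nu,\qquad D_i(v,\tilde v)=\langle\theta(v),\theta(\tilde v)\rangle+\int\tau_\alpha f'(p)f'(\tilde p)\,d\nu .\tag{15}$$

*Proof.* Assume this on $E_{i-1}$, and let $u$ solve (11b) there. That equation says

$$u-\kappa\theta(u)=\kappa\int f'(p)z\,d\nu+\sum_l\lambda_le_l .$$

Take the scalar product with $\theta(v)$, which is orthogonal to the $e_l$ because $\tau_\alpha=0$ at $t=1$. By (15),

$$\langle u,\theta(v)\rangle=\kappa D_{i-1}(u,v).\tag{16}$$

For $u=u_i$ the right side is $\tau(a_i)w(a_i)$. We may therefore extend $\theta(v)$ by adding, as its new component, the derivative of $\tau w$ interpolated linearly across the gaps. On each step one has the algebraic identities

$$m\big([f(p)]-w(q_-)[p]\big)+\frac{\tau_+[w][p]}\Delta=\frac{[p][\tau w]}\Delta+m[f(p)],$$

$$\frac{\tau_-\tau_+[w][\tilde w]}\Delta=\frac{[\tau w][\tau\tilde w]}\Delta+m[\tau w\tilde w].$$

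The factor $\tau_-\tau_+/\Delta$ equals $1/\zeta'$ on gaps, up to a factor $1+O(\delta)$ on short steps, and vanishes on the last step. Sum over the steps and let $\delta\to0$. The first terms on the right give the new parts of the scalar products. The second terms have the form $\sum m[X]\to\beta_i\big(X(1)-\int X\,d\mu_i\big)$. This proves (15). ∎

From now on $M,D,\theta$ refer to $E_{j-1}$. For a given $y$ put $\eta(v)=v-\kappa\theta(v)$. Lemma 1 gives

$$U(v):=|v|^2-2\kappa M(v)+\kappa^2D(v,v)=|\eta|^2-2\kappa\int\Omega\,d\nu,\tag{17}$$

where $\Omega_\alpha=f(p_\alpha)-\frac12\kappa\tau_\alpha f'(p_\alpha)^2$. It also gives

$$|v|^2-\kappa^2D(v,v)=2\langle v,\eta\rangle-|\eta|^2-\kappa^2\int\tau_\alpha f'(p)^2d\nu .\tag{18}$$

On the slice $\mathcal B=\{v\in E_{j-1}:\ |v|<1,\ \langle v,e_i\rangle=c_i\}$ define

$$\Psi(v)=\beta M(v)+G(|v|^2,D(v,v))=\min_{y:\ r\ge|v|^2}\Big[\mathcal P(y)-\frac{U(v)}{2Y}\Big].\tag{19}$$

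At a solution of (11), equations (11b) and (16) give

$$A=\langle u,\eta(u)\rangle=|u|^2-\kappa^2D(u,u),\qquad U(u)=A-2\kappa\int f(p)\,d\nu .$$

By $(*)$, $y$ is then the minimizer in (19), as announced. Moreover $\Psi(u)$ equals the expression (12).

### 4.2 Convexity

Suppose $y$ satisfies (4) and $a\le r$. Let $\alpha=(i,t)$ with $t\in S_i$, and let $|p|\le\sqrt{at}$. The Cauchy–Schwarz inequality on the coefficients of $f''$ gives $|f''(p)|\le\sqrt{f''(a)f''(t)}$. Using (4) for both $y$ and $y_i$,

$$\kappa\tau_\alpha|f''(p)|\le\kappa\sqrt{f''(a)}\le\kappa\sqrt{f''(r)}\le1.\tag{20}$$

**Lemma 2.** *If $(u,y)$ solves (11), $v\in\mathcal B$, $|v|^2\le r$ and $v\ne u$, then $\Psi(v)<\Psi(u)$.*

*Proof.* Since $y$ is admissible for $v$ in (19), it suffices to show $U(v)>U(u)$.

Both $p_\alpha(u)$ and $p_\alpha(v)$ lie in $[-\sqrt{rt},\sqrt{rt}]$. On this interval the map $p\mapsto\eta_\alpha=p-\kappa\tau_\alpha f'(p)$ is strictly increasing, by (20) and because $f''$ is not constant. Regard $\Omega_\alpha$ as a function of $\eta_\alpha$. Its derivative is $f'(p)$, and by (20) the difference quotients of this derivative are at least $-1/(2\kappa\tau_\alpha)$.

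Put $d=\eta(v)-\eta(u)$, which is nonzero, and $d_i(t)=\langle d,z_i(t)\rangle$. Then $d_i(1)=0$. Expand (17) around $\eta(u)$. The linear terms cancel by (11b), leaving

$$U(v)-U(u)\ge|d|^2-\frac12\sum_i\int\frac{d_i(t)^2}{\chi_i(t)}\,d\mu_i(t).$$

Extend $d_i$ linearly across the gaps. By the Cauchy–Schwarz inequality, $d_i(t)^2\le\chi_i(t)\int_t^1d_i'^2/y_i$. Integrating in $\mu_i$ and exchanging the integrals gives

$$\int\frac{d_i^2}{\chi_i}\,d\mu_i\le\int_{a_i}^1d_i'^2 .$$

The right sides add up to $|d|^2$. Hence $U(v)-U(u)\ge|d|^2/2>0$. ∎

### 4.3 Existence

We now show that some solution attains $\sup\Psi$. This proves part (i). Indeed, if $u$ is such a solution and $\bar u$ is a solution with $\bar r\ge r$, Lemma 2 applied to $\bar u$ forces $u=\bar u$.

Let $\Psi_\varepsilon$ be (19) with $G(|v|^2,D(v,v)-\varepsilon)$ in place of $G$. It is continuously differentiable, is within $\beta^2\varepsilon/2$ of $\Psi$, and tends to $-\infty$ as $|v|\to1$. With $y$ fixed at its optimum, (17) gives

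$$d\Psi_\varepsilon=-\frac1Y\Big\langle\eta-\kappa\!\int f'(p)z\,d\nu,\ d\eta\Big\rangle,\qquad \langle d\eta,z_\alpha\rangle=\rho_\alpha\langle dv,z_\alpha\rangle,\tag{21}$$

where $\rho_\alpha=1-\kappa\tau_\alpha f''(p_\alpha)$.

On the set $\{\Psi_\varepsilon\ge\sup\Psi_\varepsilon-1\}$, the norm $|v|$ stays away from one and $Y$ stays away from zero. By (6), $r-|v|^2\ge\kappa^2\varepsilon$. So (20) bounds all $\rho_\alpha$ below by a positive constant depending on $\varepsilon$.

The map $dv\mapsto d\eta$ is triangular for the decomposition of $E_{j-1}$ into the spaces $E_i\ominus E_{i-1}$. Its $i$-th diagonal block multiplies the function $t\mapsto\langle dv,z_i(t)\rangle$ by $\rho_{(i,t)}$, which has a bounded derivative in $L^2$. Thus the map has a bounded inverse, uniformly on the set above. It preserves the tangent space of $\mathcal B$, since $\rho_\alpha=1$ at $t=1$.

Ekeland's principle [16] provides almost maximizers of $\Psi_\varepsilon$ with arbitrarily small gradient. Hence there are $v_\varepsilon$ and $\lambda^\varepsilon$ with

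$$\Psi_\varepsilon(v_\varepsilon)\to\sup\Psi,\qquad \Big|\eta(v_\varepsilon)-\kappa\!\int f'(p)z\,d\nu-\sum_i\lambda^\varepsilon_ie_i\Big|\to0 .$$

The $\lambda^\varepsilon$ are bounded, because the $e_i$ are linearly independent. Pass to a subsequence along which $v_\varepsilon\to u$ weakly, and $y_\varepsilon\to y$ and $\lambda^\varepsilon\to\lambda$.

The $p_\alpha$ converge boundedly, so $\eta(v_\varepsilon)$ converges in norm. Testing against the $z_\alpha$ shows that the limit is $\eta(u)$, and that (11b) holds. By (17) and (18), both $U$ and $|v|^2-\kappa^2D(v,v)$ converge to their values at $u$. The latter convergence lets us pass to the limit in $(*)$, which gives (11c). Finally $|u|^2\le\liminf|v_\varepsilon|^2\le r$. So $(u,y)$ is a solution, and

$$\Phi_j=\Psi(u)=\sup\Psi .$$

### 4.4 Regularity

The supremum of $\Psi$ is continuous in $(\beta,c)$. By the compactness argument just given, any limit of physical solutions is a solution attaining the supremum. It is therefore physical, which proves the continuity in part (iii).

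Letting $\varepsilon\to0$ shows that (21) also holds for $\Psi$. This differential is uniformly continuous on any ball of radius less than one.

To pass from $c$ to $c+b$, translate the maximizer by the vector in the span of the $e_i$ with scalar products $b_i$. By (11b) and (21),

$$\Phi_j(c+b)-\Phi_j(c)\ge-\lambda\cdot b/Y+o(|b|).$$

Exchanging the two points, and using the continuity of $\lambda/Y$, gives the reverse inequality. This completes part (iii).

Consider in particular two replicas with a one-step reference. Then $\mathcal B$ is a segment, parametrized by the overlap with the centre $z$ of the reference state. By (21), $\Psi'$ is the defect in (11b) times a factor which is positive unless $v$ is proportional to $z$. That happens at no more than one point, so the defect vanishes at every maximizer. The optimal overlap considered in [7] is thus unique and continuous in $\tilde p$.

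## 5 The potential at all temperatures

It remains to prove part (ii). We first show that invariant observables take their typical values on every set of chains that is not exponentially unlikely. We then construct such a set explicitly.

### 5.1 Self-averaging

Let $\mathbb P$ be the joint law of the disorder and the chain.

**Lemma 3.** *Let $O(H,s^1,\dots,s^n)$ be invariant under simultaneous rotations and Lipschitz with constant one. Then*

$$\mathbb P(|O-\mathbb EO|>t)\le2e^{-Nt^2/(2f(1))}.\tag{22}$$

*Proof.* Given the chain, $J$ has density proportional to

$$\exp\Big[-\tfrac12|J|^2+\sum_j\beta_jH(s^j)-\sum_j\log Z_j\Big].$$

Each $H(s^j)$ is linear in $J$ and each $\log Z_j$ is convex. The Hessian of minus the exponent is therefore at least the identity. Such a law satisfies the Gaussian concentration inequality [17]. Any two chains with Gram matrix $C$ differ by a rotation, so the conditional mean of $O$ does not depend on the chain. ∎

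### 5.2 Conditioned fields

Let $E\subset\mathbb R^N$ have fixed dimension, and write $\sigma=v+x$ with $v\in E$ and $x\perp E$. Consider a Gaussian field obtained from (1) by projecting $J$ orthogonally and adding a constant vector. We say it has *type* $(E,\bar M,\bar D)$ if:

- its law is invariant under rotations fixing $E$, and its mean is $N\bar M(v)$;
- the field $H(v+x)-H(v)$ is independent of $H|_E$, with covariance

$$N\big[f(\sigma\cdot\tilde\sigma)-f(v\cdot\tilde v)-\bar D(v,\tilde v)\,x\cdot\tilde x\big].\tag{23}$$

Gaussian concentration and the gradient bound remain valid for such a field. Above each $v$ it is the band model of section 2.2, plus the constant $H(v)=N\bar M(v)+O(\sqrt N)$.

Suppose the reference configurations lie in $E$. Apply (5) on a finite net of values of $v$, and extend by the gradient bound. The constrained free energy (9) then converges to

$$\max_v\big[\beta\bar M(v)+G(|v|^2,\bar D(v,v))\big],\tag{24}$$

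where $v\in E$ has the prescribed overlaps.

We shall select random orthonormal vectors in the true landscape (1), which we call a frame. We view $H$ after a uniformly random rotation that brings the frame to a fixed basis of $E$. We say that $H$ is *$\varepsilon$-dominated* by a field of the above kind if, uniformly over events $\mathcal A$,

$$\Pr(\mathcal A)\le e^{\varepsilon N}\Pr\nolimits_{\rm type}(\mathcal A)+o(1).$$

In that case each Lipschitz observable is within $K\sqrt\varepsilon$ of its mean under the type, with probability tending to one.

### 5.3 One step

Take a field of type $(E,\bar M,\bar D)$ and a step other than the last. Let $x_-\in E$ satisfy $|x_-|^2=q_-$ and $\bar D(x_-,x_-)=w$. On the sphere $|x|^2=\Delta$ of $E^\perp$, the field

$$X(x)=H(x_-+x)-H(x_-)$$

has covariance $N\zeta(x\cdot\tilde x)$. Let $x_*$ be its maximizer, with ties broken at random. Add the direction of $x_*$ to the frame, and put $x_+=x_-+x_*$. Set $\hat m=m$ for a gap and $\hat m=0$ for a short step.

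**Lemma 4.** *Let $b=\tau_+^2\zeta'/\Delta$ and*

$$B=\tfrac12\big[\hat m^2\zeta+2\hat m\tau_+\zeta'+b-1-\log b\big].$$

*For every $B'>B$ there is $K$ such that, for large $N$ and all events $\mathcal A$,*

$$\mathbb E\big[e^{\hat mX(x_*)}\mathbf 1_{\mathcal A}\big]\le e^{NB'}\Pr\nolimits'(\mathcal A)+e^{-N^2/K}.\tag{25}$$

*Here $\Pr'$ is the law of a field whose type is obtained by adding to $\bar M$ and $\bar D$ the terms of this step in (14), with $\hat m$ in place of $m$.*

*Proof.* Bound the left side by a sum over all local maxima, and apply the Kac–Rice formula [18] as in [19]. Up to subexponential factors, the sphere has area $(2\pi e\Delta/N)^{N/2}$, and the tangential gradient has density $(2\pi N\zeta')^{-N/2}$ at zero.

Minus the spherical Hessian is $N(R-\mathsf G)$, where $R=x\cdot\nabla X/(N\Delta)$. The matrix $\mathsf G$ is a GOE matrix with spectral edge $2\sqrt{\zeta''}$. It is independent of $X(x)$ and $\nabla X(x)$.

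Above the edge, the integral of $\log(R-\lambda)$ against the semicircle law is concave in $R$. By (4) we have $\tau_+^2\zeta''\le1$, so it has a tangent of slope $\tau_+$, at $R=1/\tau_++\tau_+\zeta''$. This gives, whenever $R-\mathsf G\ge0$,

$$\frac1N\log\det(R-\mathsf G)\le\tau_+R-1-\log\tau_+-\frac{\tau_+^2\zeta''}2+\varepsilon',\tag{26}$$

provided the spectral distribution of $\mathsf G$ is close enough to the semicircle in Wasserstein distance. To see this, bound the logarithm above by its truncation near zero, which is Lipschitz. The proviso fails with probability at most $e^{-N^2/K}$, by Gaussian concentration. By the Cauchy–Schwarz inequality, that event contributes only the last term of (25).

We are left with the Gaussian weight $e^W$, where $W=\hat mX(x)+N\tau_+R$. The variable $W$ is independent of the tangential gradient, and

$$\operatorname{Var}W=N\big[\hat m^2\zeta+2\hat m\tau_+\zeta'+\tau_+^2(\zeta''+\zeta'/\Delta)\big].$$

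Collecting the exponents gives $B$.

The tilt by $e^W$ shifts the mean of $H(\sigma)$ by $\operatorname{Cov}(H(\sigma),W)$. Let $v$ be the projection of $\sigma$ on the enlarged space, and put $p(q_\pm)=v\cdot x_\pm$, $w(q_-)=\bar D(x_-,v)$ and $w(q_+)=f'(p(q_+))$. By (23), the shift is

$$N\big\{\hat m([f(p)]-w(q_-)[p])+\tau_+[w][p]/\Delta\big\}.$$

Conditioning the tangential gradient to vanish adds $[w][\tilde w]/\zeta'$ to $\bar D$. ∎

Suppose now that the true landscape is $\varepsilon$-dominated before a step, with $\varepsilon<1$. There are three cases.

*Short step.* Here $b=1+O(\Delta)$ and $B=O(\Delta^2)$. The exponent $\varepsilon$ increases by $O(\Delta^2)$.

*Gap.* By (7), $B=\log(\tau_-/\tau_+)=m\mathcal E$. By section 2.3 and concentration, $X(x_*)\ge N(\mathcal E-K\sqrt\varepsilon)$ except on an event of probability $e^{-2\varepsilon N}$ under the type. That event remains negligible for the true landscape. So (25) gives $K\sqrt\varepsilon$-domination after the step.

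*Last step.* Instead of maximizing $X$, we sample $x$ with weight $e^{\beta X}$. Let $Z_*$ be the corresponding partition function. Reweighting by $Z_*/\mathbb EZ_*$ gives exactly the Gaussian law tilted by $e^{\beta X(x)}$. Its mean receives the last term of (14), where $m=\beta$ and $\tau_+=0$. By section 2.3 and concentration, $Z_*\ge e^{-K\sqrt\varepsilon N}\mathbb EZ_*$ except with probability $e^{-2\varepsilon N}$. We again obtain $K\sqrt\varepsilon$-domination.

### 5.4 The chain

**Lemma 5.** *Fix $j$, $\varepsilon>0$ and finitely many vectors of $E_j$. One can construct from $H$ a frame and configurations $\hat s^1,\dots,\hat s^j$ with Gram matrix $(C_{il})_{i,l\le j}$, with the following properties.*

*(a) The landscape is $\varepsilon$-dominated by a type $(E,\bar M,\bar D)$, where $E$ is a finite-dimensional subspace of $E_j$. The given vectors are within $\varepsilon$ of $E$. On the unit ball of $E$, $\bar M$ and $\bar D$ are within $\varepsilon$ of $M_j$ and $D_j$. Each $\hat s^i$ lies in $E$, within $O(1/N)$ of a fixed vector, which is within $\varepsilon$ of $e_i$.*

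*(b) The likelihood ratio of this construction with respect to $\mathbb P$ is at most $e^{\varepsilon N}$, with probability tending to one under the construction.*

*Proof.* The case $j=0$ is trivial. For the inductive step choose a partition for $y_j$ with small $\delta$. Then apply the lemma at level $j-1$, with an accuracy $\varepsilon'$ chosen after $\delta$. As given vectors take $u=u_j$ and the projections on $E_{j-1}$ of those in the statement.

By (a), the maximum (24) tends to $\sup\Psi$ as $\varepsilon'\to0$. Hence, with probability tending to one,

$$\Phi_{j,N}(\hat s^1,\dots,\hat s^{j-1})=\Phi_j+o_{\varepsilon'}(1).\tag{27}$$

Choose $x_0\in E$ close to $u$, with overlaps $C_{ij}$ with the fixed vectors of (a). Starting from $x_0$, perform the steps of section 5.3, reaching points $x_l$ of squared norm $q_l$. Identify the new frame vectors with the normalized indicator functions of the steps.

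Only the covariance of the first step is affected by the difference between $x_0$ and $u$, or between $\bar D$ and $D_{j-1}$. Its length becomes $q_1-|x_0|^2$, while $\tau_+$ and $\zeta''$ are unchanged. The exponent $B$, the maximum energy, the free energy and the terms of (14) are continuous in these data. They therefore change by $o_{\varepsilon'}(1)$.

The short steps add $O(\delta)$ to the exponent in total. The number of gaps does not depend on $\delta$, so the operation $\varepsilon\mapsto K\sqrt\varepsilon$ is applied a bounded number of times. Together with the approximation following (14), this proves (a) for small $\delta$ and $\varepsilon'$.

The endpoint $x_{k+1}$ is the fixed vector of (a). We perturb it to give it a density. In the span of the frame before the last step, take the affine slice with overlaps $C_{ij}$ with the $\hat s^i$. Let $v$ be uniform in the ball of radius $1/N$ of this slice, centred at the point nearest to $x_k$. Put

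$$\hat s^j=v+\sqrt{1-|v|^2}\;x/|x|,$$

where $x$ is the vector sampled in the last step. This moves $x_{k+1}$ by $O(1/N)$. Given all earlier choices, the density of $\hat s^j$ with respect to $\omega_j$ is

$$N^{O(1)}\Big(\frac{1-\bar c_j^2}{1-q_*}\Big)^{N/2}\frac{e^{\beta X(x)}}{Z_*}\,e^{No_{\varepsilon'}(1)} .$$

Let the auxiliary choices be made by the same rule under $\mathbb P$, so that they cancel in the likelihood ratio. The $j$-th factor of that ratio is the density above divided by $e^{\beta H(\hat s^j)}/Z_j$. By the gradient bound, its logarithm divided by $N$ equals

$$\Phi_{j,N}-\tfrac12\log(1-q_*)-\frac{\beta H(x_k)}N-\frac{\log Z_*}N+o_{\varepsilon'}(1).\tag{28}$$

By (7), (14) and $\tau^2f''=1$ on intervals,

$$M_j(z_j(q_*))=M_{j-1}(u)+\int_a^{q_*}\frac{dt}\tau .$$

By (a), this is the value of $H(x_k)/N$ up to a small error. Likewise $N^{-1}\log Z_*$ is close to $\beta^2\zeta_*/2$. With (8) and (27), expression (28) is close to $\Phi_j-\Psi(u)=0$. This proves (b). ∎

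We can now finish the proof of Theorem 1. By (b) and Lemma 3, the value of $\Phi_{j,N}$ on the constructed chain is within $K\sqrt\varepsilon$ of $\mathbb E\Phi_{j,N}$, with probability tending to one. By (27) it is also close to $\Phi_j$. Since $\varepsilon$ is arbitrary, $\mathbb E\Phi_{j,N}\to\Phi_j$. The probability bound follows from (22).

The same argument shows that $H(s^j)/N\to M_j(e_j)$. Since $\theta(e_j)$ is orthogonal to $e_j$, (15) gives the stated value of the energy. ∎

## 6 Pseudo-dynamics

In the Markov chain of [5], only the overlaps $s^{j-1}\cdot s^j=\tilde C_j\in(-1,1)$ are prescribed. The replica $s^j$ is drawn with weight $e^{\beta_jH}$ under this single constraint. The Gram matrix $C_N$ is now random.

Let $\mathcal C$ be the set of positive definite matrices with unit diagonal and the following property. For each $j\ge2$, the column $(C_{ij})_{i<j}$ maximizes $\Phi_j$, given the earlier columns and subject to $C_{j-1,j}=\tilde C_j$.

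**Theorem 2.** *For every $n$, the distance from $C_N$ to $\mathcal C$ tends to zero in probability. On $\mathcal C$, the physical solution of (11) at link $j$ has $\lambda_i=0$ for all $i<j-1$.*

*Proof.* We work on the event $|\nabla H|\le KN$. Write $\mathbb P_C$ for the law with all overlaps fixed. The law of the Markov chain is

$$\int dC\ \mathbb P_C\prod_j\pi_j,$$

where $\pi_j$ is the conditional density of the free overlaps of $s^j$. It is proportional to $e^{N\Phi_{j,N}}$ times a fixed power of $1-\bar c_j^2$.

The second term of (9) shows that $C_N$ lies in a compact set of positive definite matrices with probability tending to one. On such a set $\log\pi_j$ is $KN$-Lipschitz, so $\pi_j\le N^K$. Hence events that are exponentially unlikely under $\mathbb P_C$, uniformly in $C$, are negligible for the Markov chain.

Next let $C$ and $C'$ be nearby matrices in the compact set. A linear change of the $n$-tuple of replicas maps the uniform law with Gram matrix $C$ to the one with Gram matrix $C'$. It moves each replica by $O(|C-C'|)$. It therefore changes $\Phi_{j,N}$ by $O(|C-C'|)$, and the logarithm of the density by $O(N|C-C'|)$. Lemma 3 gives

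$$|\mathbb E_C\Phi_{j,N}-\mathbb E_{C'}\Phi_{j,N}|\le K|C-C'|^{1/2}+o(1).$$

So $\Phi_j$ is continuous in the whole matrix, and the convergence of the means is locally uniform.

Apply (22) on a finite net of possible columns. Along the Markov chain, $\Phi_{j,N}$ is then uniformly close to $\Phi_j$ as a function of the $j$-th column. By Laplace's method the sampled column is an approximate maximizer. By continuity, all limit points lie in $\mathcal C$.

The maximizers are interior, since $\Phi_j\to-\infty$ at the boundary. Part (iii) of Theorem 1 then gives $\lambda_i=0$ for the free overlaps. ∎

When $\mathcal C$ is a single point, all overlaps of the chain converge. The remaining multiplier $\lambda_{j-1}$ measures the work done by the constraint. The analysis of [5] takes this multiplier to be zero and each $\mu_i$ to be a single atom. Theorem 2 needs neither assumption.

## 7 Conclusions

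We have computed the potential of a chain of constrained replicas in every spherical model (1), at arbitrary temperatures. This carries out rigorously the two extensions proposed in [1]. The computation closes at each link because the saddle point equation of one replica is exactly the identity (16) needed to add the next.

With all overlaps prescribed, the potential has no kink as a function of the overlaps of the last replica. A first order transition can arise in pseudo-dynamics, when two maxima in the free overlaps exchange their heights.

Two questions remain. We have not excluded further solutions of (11); any such solution has a smaller $r$ and a smaller value of (12). Also, our results hold for each fixed length $n$. The limit of long chains, and its identification with slow Langevin dynamics proposed in [5], is not proved here.
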